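\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbf{G}_m}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cF{\mathcal{F}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\Ad{\operatorname{Ad}}
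\newcommand\diag{\operatorname{diag}}

\begin{document}

\title[Strongly dense limit groups]{Strongly dense limit groups in semisimple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonabelian subgroup of a semisimple algebraic group is \emph{strongly dense} if all its nonabelian subgroups are Zariski-dense. Breuillard, Guralnick and Larsen found strongly dense free subgroups in split semisimple groups over fields of transcendence degree at least $1$ over $\Q$ or at least $2$ over $\F_p$. We prove that over the same fields every semisimple group, split or not, contains strongly dense surface groups of every genus $g\ge2$. More generally, every nonabelian limit group of height $h$ embeds strongly densely in every semisimple group over any field of transcendence degree at least $h$ over a global field. For surface groups we also obtain embeddings over number fields.
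\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tits \cite{Tits} proved that a finitely generated linear group which is not virtually solvable has a nonabelian free subgroup. One can ask for free subgroups, or for larger groups, in which no two noncommuting elements lie in a common proper algebraic subgroup. Let $G$ be a semisimple group over a field $K$, always assumed connected and nontrivial. A nonabelian subgroup of $G(K)$ is \emph{strongly dense} if each of its nonabelian subgroups is Zariski-dense in $G$.

Breuillard, Green, Guralnick and Tao \cite{BGGT,BGGT2} introduced this notion and constructed strongly dense free subgroups over algebraically closed fields of large transcendence degree. The main theorems of Breuillard, Guralnick and Larsen \cite[Theorems 1.1 and 1.2]{BGL} provide them whenever $G$ is split and $K$ has transcendence degree at least $1$ over $\Q$ or at least $2$ over $\F_p$.

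We extend these theorems from free groups to all limit groups, and from split groups to all semisimple groups. A \emph{limit group} is a finitely generated fully residually free group. By a \emph{tower of height $h$} we mean a chain of groups $L_0\subset\cdots\subset L_h$ in which $L_0$ is free of finite rank at least $2$ and each step has the form
\begin{equation}\label{step}
L_j=\langle L_{j-1},t_1,\ldots,t_q\mid [t_i,C_i]=1,\ 1\le i\le q\rangle .
\end{equation}
Here $q\ge0$ may depend on $j$, and $C_1,\ldots,C_q$ are pairwise nonconjugate centralizers of nontrivial elements of $L_{j-1}$. Kharlampovich and Myasnikov \cite{KM} proved that every limit group $L$ embeds in the top group of a tower, even of one with $q=1$ at each step. We call the least height of a tower containing $L$ the \emph{height} of $L$.

\begin{theorem}\label{main}
Let $L$ be a nonabelian limit group of height at most $h$. Let $K$ be a field of transcendence degree at least $h$ over $\Q$ or at least $h+1$ over $\F_p$. Then for every semisimple group $G$ over $K$, the group $G(K)$ has a strongly dense subgroup isomorphic to $L$. If $L$ is generated by $d$ elements, one can take $h=3d-3$.
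\end{theorem}

The double $F*_{\langle c\rangle}F$ of a nonabelian free group $F$ of finite rank along a maximal cyclic subgroup has height at most $1$, since it is the subgroup $\langle F,tFt^{-1}\rangle$ of $\langle F,t\mid[t,c]=1\rangle$. Let $\Sigma_g$ be the fundamental group of the closed orientable surface of genus $g$. Then $\Sigma_2$ is such a double, and it contains $\Sigma_g$ for all $g\ge2$. The case $h=1$ therefore gives the following, over exactly the fields of \cite{BGL}.

\begin{corollary}\label{surface}
Let $K$ have transcendence degree at least $1$ over $\Q$ or at least $2$ over $\F_p$, and let $G$ be any semisimple group over $K$. Then $G(K)$ contains strongly dense copies of $\Sigma_g$ for all $g\ge2$, and of all the doubles $F*_{\langle c\rangle}F$.
\end{corollary}

Strong density passes to nonabelian subgroups, so this contains the main theorems of \cite{BGL}. (Their assertion on the Zariski-density of pairs is a formal consequence of existence; see \cite[\S6]{BGL}.) Surface groups are treated in \cite[Theorem 1.4]{BGL} for algebraically closed $K$ in three cases: $K$ has infinite transcendence degree; $K$ is transcendental over $\Q$ and $G$ is classical; $K$ has transcendence degree at least $10$ over $\F_p$ with $p$ odd, and $G=\SL_n$. Certain other residually free groups are treated in \cite[\S8]{BGL}, where for general $G$ the transcendence degree needed grows with $\dim G$. Over $\R$, strong density is known for generic Hitchin representations in $\SL_n$ \cite{LRW} and for some representations of hyperbolic $3$-manifold groups \cite{Lee}.

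The proof of Theorem~\ref{main} is by induction on $h$, with a property stronger than strong density. We fix a regular cocharacter $\lambda$. Each pair of opposite flags determines a conjugate of $\lambda$, and we show that the three conjugates determined by a generic triple of flags generate $G$. We then construct groups which preserve a set of flags \emph{all} of whose triples are generic in this sense. The key step is Theorem~\ref{combination}, which says that this property survives an extension \eqref{step} when the new generators have suitable poles along one valuation. Each level of the tower thus costs one transcendental, whatever $G$ is.

Twisting along a centralizer is an old idea. It goes back to Baumslag \cite{Baumslag} and, with a transcendental parameter, to Shalen \cite{Shalen}. It was used to embed surface groups and limit groups densely in \cite{BGSS,BG}. Surface groups were embedded in $\PGL_2$ over fields of transcendence degree $2$ over $\F_p$ in \cite{FLSS} (see also \cite{Button}), and the linearity of doubles over such fields is proved in \cite{Tsouvalas}. The contraction estimates we use are of the kind introduced in \cite{Tits}. What we add is control of the Zariski closures of all subgroups at once.

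For surface groups in characteristic $0$, archimedean places can replace the transcendental.

\begin{theorem}\label{number}
Let $G$ be a semisimple group over a number field $K$, with $m$ simple factors over $\bar K$. Suppose that $G$ splits at $m+1$ distinct archimedean places of $K$. Then $G(K)$ contains a strongly dense copy of $\Sigma_g$ for every $g\ge2$.
\end{theorem}

In particular, the conclusion holds for every semisimple group over every algebraically closed field of characteristic $0$. With Corollary~\ref{surface}, it also holds for every split simple group over every field of characteristic $0$ other than $\Q$ and the imaginary quadratic fields.

For $h=0$ the hypothesis on $K$ in Theorem~\ref{main} is necessary, since $G(\bar\F_p)$ is locally finite. We do not know whether it can be weakened for $h\ge1$. In positive characteristic, any weakening for $h=1$ would put a surface group in $\PGL_2$ of a global function field, a problem discussed in \cite{FLSS,Button}.

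\section{Triples of Flags}\label{sec:triples}

In this section $G$ is a simply connected semisimple group over an algebraically closed field $k$, obtained by base change from a Chevalley group scheme. We fix a maximal torus $T$ and opposite Borel subgroups $TU$ and $TU^-$. Closed subgroups are taken to be reduced.

Let $\lambda$ be a nontrivial dominant cocharacter of $T$ which is conjugate to $\lambda^{-1}$. Let $P(\lambda)$ be the parabolic subgroup consisting of those $g$ for which $\lambda(s)g\lambda(s)^{-1}$ has a limit as $s\to0$. Put $\cP=G/P(\lambda)$. For $x\in\cP$, let $P_x$ be the stabilizer of $x$ and $U_x$ its unipotent radical. Let $x_0,y_0$ be the points with stabilizers $P(\lambda)$ and $P(\lambda^{-1})$.

Two points $x,y$ are \emph{opposite} if $(x,y)=g(x_0,y_0)$ for some $g\in G$. The cocharacter $\lambda_{xy}=g\lambda g^{-1}$ then depends only on $(x,y)$, and $\lambda_{yx}=\lambda_{xy}^{-1}$. The points opposite to $x$ form an open set on which $U_x$ acts simply transitively. We say that a subgroup contains a cocharacter if it contains its image.

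\begin{lemma}\label{three}
Let $H$ be a closed connected subgroup containing $\lambda_{xy}$. Let $\eta\in H$ be such that $z=\eta x$ is opposite to $x$ and to $y$, and $\eta y$ is opposite to $y$. Then $z=uy=u'x$ with $u\in H\cap U_x$ and $u'\in H\cap U_y$.
\end{lemma}

\begin{proof}
The set $(H\cap U_y)(H\cap P_x)$ is open in $H$ by \cite[Proposition 2.1.8]{CGP}, and it is closed in the irreducible variety $H\cap U_yP_x$. Hence
\begin{equation}\label{cell}
H\cap U_yP_x=(H\cap U_y)(H\cap P_x).
\end{equation}
Since $\eta x$ is opposite to $y$, we have $\eta\in U_yP_x$, and \eqref{cell} gives $u'$.

Since $z\in U_xy$, the point $\lambda_{xy}(s)z$ tends to $y$ as $s\to0$. So $y\in\overline{Hx}$. In the same way, $\eta y\in U_yx$ gives $x\in\overline{Hy}$. Therefore $Hx=Hy$, and $z\in Hy$. Now \eqref{cell}, with $x$ and $y$ interchanged, gives $u$.
\end{proof}

For pairwise opposite $x,y,z$, let $H(x,y,z)$ be the closed connected subgroup generated by the images of $\lambda_{xy}$, $\lambda_{yz}$ and $\lambda_{zx}$. Write $z=uy=u'x$ with $u\in U_x$ and $u'\in U_y$. Then
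$$\lambda_{xz}=u\lambda_{xy}u^{-1},\qquad u^{-1}=\lim_{s\to0}\lambda_{xy}(s)\lambda_{xz}(s)^{-1},$$
and similarly for $u'$. So $H(x,y,z)$ is the smallest closed subgroup containing $\lambda_{xy}$, $u$ and $u'$.

\begin{definition}
A triple of pairwise opposite points is \emph{generating} if $H(x,y,z)=G$. We denote by $\Omega\subset\cP^3$ the set of generating triples.
\end{definition}

The set $\Omega$ is stable under $G$ and under permutations of the three points.

\begin{lemma}\label{open}
The set $\Omega$ consists of the $k$-points of an open subscheme of $\cP^3$ which is defined over the prime field and does not depend on $k$.
\end{lemma}

\begin{proof}
Let $n=\dim G$, and let $Y$ be the scheme of pairwise opposite triples. For $(x,y,z)\in Y$, the closures of the powers of the set $\lambda_{xy}(\Gm)\lambda_{yz}(\Gm)\lambda_{zx}(\Gm)$ are irreducible, and they increase strictly until they reach $H(x,y,z)$. So the triple is generating if and only if the corresponding product map $\Gm^{3n}\to G$ is dominant. This happens if and only if some fiber has dimension at most $2n$ at some point. The product maps form a morphism $Y\times\Gm^{3n}\to Y\times G$ over the prime field. The lemma follows because fiber dimension is upper semicontinuous on the source and the projection to $Y$ is open.
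\end{proof}

Write $G=G_1\times\cdots\times G_m$ with $G_i$ simple, and let $\lambda_i$ be the sum of the positive coroots of $G_i$. Choose distinct primes $\ell_1,\ldots,\ell_m$, different from the characteristic. Until the end of Section~\ref{sec:main} we take
\begin{equation}\label{lambda}
\lambda=(\lambda_1^{\ell_1},\ldots,\lambda_m^{\ell_m}).
\end{equation}
This cocharacter is regular. So $\cP$ is the full flag variety, and for opposite $x,y$ the centralizer of $\lambda_{xy}$ is the maximal torus $T_{xy}=P_x\cap P_y$.

\begin{proposition}\label{generic}
For $\lambda$ as in \eqref{lambda}, the set $\Omega$ is nonempty.
\end{proposition}

\begin{proof}
Suppose first that $G$ is simple, of rank $r$ and with $\nu$ positive roots. Consider the points $z=uy_0=u'x_0$ for which all root coordinates of $u\in U$ and of $u'\in U^-$ are nonzero. They form a dense open set $Z\subset\cP$. A closed $T$-stable subgroup of $U$ is the product of the root subgroups it contains \cite[14.4]{Borel}. So for $z\in Z$, no proper closed subgroup contains both $T$ and $H(x_0,y_0,z)$. This settles type $A_1$. In general it shows that $H(x_0,y_0,z)$ lies in no proper parabolic subgroup, because a parabolic subgroup containing $\lambda$ contains $T$.

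Assume that $r\ge2$ and that $\Omega$ is empty. Then for a dense set of triples, $H(x,y,z)$ lies in a maximal closed connected subgroup $M$ which is not parabolic. Such an $M$ is reductive, by the Borel--Tits theorem. Liebeck and Seitz \cite[Corollary 3]{LS} proved that $G$ has only finitely many conjugacy classes of maximal closed subgroups of positive dimension. Since $N_G(M)$ is such a subgroup and has identity component $M$, there are finitely many possibilities for $M$ up to conjugacy.

Let $r_M$ and $\nu_M$ be the rank and the number of positive roots of $M$. The points $x,y,z$ lie in a single $M$-orbit $Y$. Since $M$ contains $\lambda_{xy}$, the solvable group $M\cap P_x$ is parabolic in $M$, and hence is a Borel subgroup. So $\dim Y=\nu_M$, and every maximal torus of $M$ has a fixed point in $Y$. Such a torus contains a regular cocharacter of $G$, so it has finitely many fixed points in $\cP$. Thus there are finitely many possibilities for $Y$ once $M$ is given.

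It follows that $G\times Y^3\to\cP^3$ is dominant for some $M$ and $Y$. This map is constant on the orbits of a free action of $M$. Hence $\dim G+3\nu_M-\dim M\ge3\nu$, that is,
\begin{equation}\label{count}
\nu_M-r_M\ge\nu-r.
\end{equation}
In type $A_2$ this forces $M$ to have a simple factor of rank $2$, and so $\dim M\ge8$, which is absurd. We may therefore exclude type $A_2$.

Conjugate $M$ so that it contains $\lambda$. Let $U_2\subset U$ be the product of the root subgroups for the nonsimple positive roots. Then $\dim U_2=\nu-r$ and $U/U_2$ is abelian. The group $M\cap U$ is a maximal unipotent subgroup of $M$, so it is generated by the simple root subgroups of $M$. Its image in $U/U_2$ therefore has dimension at most $r_M$. By \eqref{count}, $U_2\subset M$. The same argument applies to $U^-$.

Let $\Psi$ be the set of roots $\alpha$ such that $M$ contains the root subgroups for $\pm\alpha$. It contains all nonsimple positive roots and is stable under $s_\alpha$ for $\alpha\in\Psi$. It also contains a simple root. Indeed, if the Dynkin diagram has a multiple bond, with $\alpha$ short and $\beta$ long, then $s_{\alpha+\beta}(2\alpha+\beta)$ is $-\beta$ or $\alpha$. Otherwise the diagram contains a chain $\alpha,\beta,\gamma$, and $s_{\alpha+\beta}(\alpha+\beta+\gamma)=\gamma$. Finally, if $\beta\in\Psi$ is simple and $\alpha$ is an adjacent simple root, then $s_\beta\alpha\in\Psi$, and so $\alpha\in\Psi$. Thus $\Psi$ contains all roots and $M=G$, a contradiction.

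Now let $G$ be arbitrary. Choose a triple $(x_0,y_0,z)$ which is generating in each simple factor, and put $H=H(x_0,y_0,z)$. Then $H$ maps onto each $G_i$, so it is semisimple. If $H\ne G$, a comparison of dimensions shows that some simple factor $M$ of $H$ maps isogenously onto two different factors $G_i$ and $G_j$. An isogeny matches root subgroups, and it pulls each root back to a root multiplied by a power of the characteristic exponent \cite[\S9.6]{Springer}. It therefore matches the simple roots for the orderings defined by $\lambda$. For a simple root $\alpha$ of $M$ we get $2\ell_i=q_i\langle\alpha,\lambda\rangle$ and $2\ell_j=q_j\langle\alpha,\lambda\rangle$, where $q_i$ and $q_j$ are powers of the characteristic exponent. This contradicts the choice of $\ell_i$ and $\ell_j$.
\end{proof}

\section{Admissible Subgroups}

We keep the notation of Section~\ref{sec:triples} and define the property which will be carried up a tower.

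\begin{definition}
A subgroup $\Gamma\subset G(k)$ is \emph{admissible} if there is a $\Gamma$-invariant set $X\subset\cP(k)$, called a \emph{boundary} of $\Gamma$, with the following properties.
\begin{enumerate}
\item[(A1)] Any two distinct points of $X$ are opposite, and any three distinct points of $X$ form a generating triple.
\item[(A2)] For each $\gamma\ne1$ in $\Gamma$ there are distinct $x,y\in X$ such that $\gamma\in T_{xy}$ and the Zariski closure of $\langle\gamma\rangle$ contains $\lambda_{xy}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}
Let $\gamma,x,y$ be as in \textup{(A2)}.
\begin{enumerate}
\item[(1)] Every nonzero power of $\gamma$ has centralizer $T_{xy}$ in $G$, and its fixed points in $X$ are exactly $x$ and $y$.
\item[(2)] The stabilizers $\Gamma_x$ and $\Gamma_y$ both equal the centralizer of $\gamma$ in $\Gamma$.
\item[(3)] The points $x$ and $y$ lie in different $\Gamma$-orbits.
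\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ne0$, the Zariski closure of $\langle\gamma^n\rangle$ still contains $\lambda_{xy}$. This cocharacter has centralizer $T_{xy}$, and its only fixed point in $U_xy$ is $y$. This gives (1). The group $\Gamma_x$ lies in a Borel subgroup and has no nontrivial unipotent elements, so it is abelian. Hence $\Gamma_x=\Gamma\cap T_{xy}$, and likewise for $y$. This gives (2). If $\eta\in\Gamma$ sent $x$ to $y$, it would normalize $\Gamma_x=\Gamma_y$ and so interchange $x$ and $y$. Then $\eta$ and $\eta^2$ would have different fixed points, contrary to (1).
\end{proof}

Points with trivial stabilizer may be removed from a boundary. The remaining points are fixed by regular semisimple elements of $\Gamma$, so they are algebraic over the field generated by the coordinates of the elements of $\Gamma$. Hence admissibility does not depend on the algebraically closed field $k$ containing these coordinates.

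\begin{proposition}\label{dense}
An admissible group is torsion-free, and each of its nonabelian subgroups is Zariski-dense in $G$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma~\ref{basic}(1). Let $\delta$ and $\eta$ be noncommuting elements, and let $H$ be the identity component of the Zariski closure of $\langle\delta,\eta\rangle$. By Lemma~\ref{basic}, no nonzero power of $\eta$ fixes either of the fixed points $x,y\in X$ of $\delta$. Replacing $\eta$ by a power, we may assume $\eta\in H$. If $\eta x=y$, then $\eta^2x\ne y$, so we may also assume $\eta x\ne y$. Since $H$ contains $\lambda_{xy}$, Lemma~\ref{three} and (A1) give $H\supset H(x,y,\eta x)=G$.
\end{proof}

\section{Extensions of Centralizers}\label{sec:ext}

In this section the ground field is an algebraically closed field $E$, complete for a nontrivial real-valued valuation $v$. Let $\cO$ be its valuation ring, $\m$ the maximal ideal and $\kappa$ the residue field. We write $U(\m)$ and $U^-(\m)$ for the kernels of reduction on $U(\cO)$ and $U^-(\cO)$. Points of $\cP(E)=\cP(\cO)$ have reductions in $\cP(\kappa)$, and $x\equiv y$ means that $x$ and $y$ have the same reduction. A pair with opposite reductions is $G(\cO)$-conjugate to $(x_0,y_0)$.

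We call $X\subset\cP(E)$ \emph{stable} if distinct points of $X$ have opposite reductions, and every triple congruent to a triple of distinct points of $X$ is generating.

We call $\gamma\in G(E)$ \emph{loxodromic} if there are points $x,y$ with opposite reductions and a real number $\tau>0$ such that $\gamma\in T_{xy}$ and
$$v(\chi(\gamma))=-\tau\langle\chi,\lambda_{xy}\rangle\quad\text{for all characters $\chi$ of $T_{xy}$.}$$
The points $\gamma^+=x$ and $\gamma^-=y$ are determined by $\gamma$, and $\gamma^{-1}$ is loxodromic with these points interchanged. A character which is trivial on $\gamma$ is trivial on $\lambda_{xy}$, so the Zariski closure of $\langle\gamma\rangle$ contains $\lambda_{xy}$. Using root coordinates on $U_y$, we see that if $f$ and $\gamma^-$ have opposite reductions, then
\begin{equation}\label{contract}
\gamma f\equiv\gamma^+,\qquad\text{and}\qquad\gamma^nf\to\gamma^+\ \text{uniformly in $f$ as $n\to\infty$.}
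\end{equation}

\begin{lemma}\label{product}
Let $\gamma_1,\ldots,\gamma_n$ be loxodromic and let $g\in G(\cO)$. Suppose that $\gamma_j^-$ and $\gamma_{j+1}^+$ have opposite reductions for $j<n$, and that so do $\gamma_n^-$ and $g\gamma_1^+$. Then $\gamma=\gamma_1\cdots\gamma_ng$ is loxodromic and $\gamma^+\equiv\gamma_1^+$.
\end{lemma}

\begin{proof}
Let $A$ be the semigroup of loxodromic elements $a$ with $(a^+,a^-)=(x_0,y_0)$. Let $D=U^-(\cO)T(\cO)U(\cO)$. This is the set of $d\in G(\cO)$ such that $dx_0$ and $y_0$ have opposite reductions, so membership in $D$ depends only on the reduction of $d$. For $a\in A$ we have
$$aU^-(\cO)a^{-1}\subset U^-(\m),\qquad a^{-1}U(\cO)a\subset U(\m).$$
Hence $ADAD\subset U^-(\m)AD$.

Write $\gamma_j=k_ja_jk_j^{-1}$ with $k_j\in G(\cO)$ and $a_j\in A$. The hypothesis says that $k_j^{-1}k_{j+1}$ and $k_n^{-1}gk_1$ lie in $D$. So $k_1^{-1}\gamma k_1\in(AD)^n\subset U^-(\m)AD$. After a further conjugation by an element of $U^-(\m)$, we may assume that $\gamma=ad$ with $a\in A$ and $d\in D$. We must show that $\gamma$ is loxodromic with $\gamma^+\equiv x_0$.

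Give $U(\cO)$ and $U^-(\cO)$ the sup metric in root coordinates. For $u\in U^-(\m)$, write $du=\phi(u)b(u)$ with $\phi(u)\in U^-(\cO)$ and $b(u)\in T(\cO)U(\cO)$. The map $\phi$ preserves congruences modulo every ideal, so it does not increase distances. Thus $u\mapsto a\phi(u)a^{-1}$ is a strict contraction of $U^-(\m)$. Its fixed point $u$ satisfies $u^{-1}\gamma u=ab(u)=a'w$, with $a'\in A$ and $w\in U(\cO)$. Likewise $w'\mapsto(a'^{-1}w'a')w$ is a strict contraction of $U(\cO)$, and its fixed point satisfies $w'(a'w)w'^{-1}=a'$. So $\gamma$ is the conjugate of $a'$ by $uw'^{-1}\in G(\cO)$, and $\gamma^+=ux_0\equiv x_0$.
\end{proof}

\begin{theorem}\label{combination}
Let $\Gamma\subset G(\cO)$ be admissible, with a stable boundary $X$. Let $x_1,y_1,\ldots,x_q,y_q\in X$ lie in $2q$ different $\Gamma$-orbits, and suppose that $x_i$ and $y_i$ have the same stabilizer $C_i$. Let $z_i$ be loxodromic with $z_i^+=x_i$ and $z_i^-=y_i$. Then $t_i\mapsto z_i$ extends the inclusion of $\Gamma$ to an injective homomorphism
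$$\Gamma'=\langle\Gamma,t_1,\ldots,t_q\mid[t_i,C_i]=1\rangle\longrightarrow G(E)$$
with admissible image.
\end{theorem}

\begin{proof}
The homomorphism exists because $z_i$ and $C_i$ lie in $T_{x_iy_i}$. We let $\Gamma'$ act on $\cP(E)$ through it.

Let $\cT$ be the Bass--Serre tree of the multiple HNN extension $\Gamma'$, and let $o$ be the vertex corresponding to $\Gamma$. The group $\Gamma'$ is transitive on vertices. The neighbors of $o$ are the vertices $\gamma t_io$ and $\gamma t_i^{-1}o$, for $\gamma\in\Gamma/C_i$. Label the edges from $o$ to these by $\gamma x_i$ and $\gamma y_i$ respectively. By hypothesis, different edges receive different labels. Attach to $o$ one new leaf for each point of $X$ not yet used, and extend this $\Gamma'$-equivariantly to all vertices of $\cT$. In the enlarged tree, the edges at $o$ are in $\Gamma$-equivariant bijection with $X$.

By a \emph{terminal} we mean one of the new leaves or an end of $\cT$. For a terminal $\omega$, let $[\omega]\in X$ be the label of the first edge of the path from $o$ to $\omega$. For $g\in\Gamma'$, we say that $f\in\cP(E)$ \emph{points to $\omega$ at the vertex $go$} if $g^{-1}f\equiv[g^{-1}\omega]$. This depends only on $go$, since $\Gamma\subset G(\cO)$. We say that $f$ \emph{represents} $\omega$ if it points to $\omega$ at every vertex of $\cT$.

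\vskip 3pt
\noindent\textbf{Step 1.} \emph{Suppose $f$ points to $\omega$ at $w$. If $w'$ is a neighbor of $w$ in $\cT$ which is not on the path from $w$ to $\omega$, then $f$ points to $\omega$ at $w'$.}

By equivariance we may take $w=o$ and $w'=t_i^{\pm1}o$. The two signs are symmetric, so let $w'=t_io$. Then $f\equiv[\omega]\ne x_i$, so $f$ and $x_i$ have opposite reductions. By \eqref{contract}, $z_i^{-1}f\equiv y_i$. On the other hand, the path from $o$ to $t_i^{-1}\omega$ goes first to $t_i^{-1}o$, so $[t_i^{-1}\omega]=y_i$.

In particular, each leaf at $o$ is represented by its label.

\vskip 3pt
\noindent\textbf{Step 2.} \emph{Let $g\in\Gamma'$ act hyperbolically on $\cT$, with axis through $o$ and attracting end $\omega$. Then the image of $g$ is loxodromic, and $g^+$ is the unique point representing $\omega$.}

Following the path from $o$ to $go$, write $g=\gamma_1s_1\gamma_2\cdots\gamma_ns_n\gamma_{n+1}$, with $\gamma_j\in\Gamma$ and each $s_j$ one of the $t_i^{\pm1}$. Put $p_j=\gamma_1\cdots\gamma_j$. Then
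$$g=(p_1s_1p_1^{-1})\cdots(p_ns_np_n^{-1})\,p_{n+1}.$$
The image of $s_j$ is loxodromic, and the labels of the edges from $o$ to $s_j^{\pm1}o$ are $s_j^\pm$. The axis does not backtrack, so $s_j^-\ne\gamma_{j+1}s_{j+1}^+$ for $j<n$, and $s_n^-\ne\gamma_{n+1}\gamma_1s_1^+$. Since $X$ is stable, Lemma~\ref{product} applies. It shows that the image of $g$ is loxodromic and that $g^+\equiv\gamma_1s_1^+=[\omega]$.

So $g^+$ points to $\omega$ at $o$, and hence at $g^lo$ for every integer $l$. The path from any vertex to $\omega$ passes through some $g^lo$. By Step 1, $g^+$ represents $\omega$. If $f$ also represents $\omega$, then $g^{-l}f\equiv[\omega]\equiv g^+$ for all $l$. By \eqref{contract}, $f=g^l(g^{-l}f)$ tends to $g^+$ as $l\to\infty$. So $f=g^+$.

\vskip 3pt
\noindent\textbf{Step 3.} Every element of $\Gamma'$ is conjugate either to an element of $\Gamma$ or to an element as in Step 2. So the homomorphism is injective.

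Consider the terminals which are leaves or attracting ends of hyperbolic elements. By Steps 1 and 2, there is a $\Gamma'$-equivariant map $\xi$ from this set to $\cP(E)$ such that $\xi(\omega)$ represents $\omega$ and each leaf at $o$ is sent to its label. Let $X'$ be the image of $\xi$.

Three distinct terminals have a median, which is a vertex of $\cT$. After translating the median to $o$, their images under $\xi$ are congruent to three distinct points of $X$. So they form a generating triple. In the same way, the images of two distinct terminals are opposite. Thus $X'$ satisfies (A1). Condition (A2) holds for hyperbolic elements by Step 2, applied to $g$ and $g^{-1}$. It holds for conjugates of elements of $\Gamma$ because $X\subset X'$.
\end{proof}

\section{Approximation at Split Places}

To deal with nonsplit groups and tori we need two standard facts. We include proofs, since our fields need not be global.

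\begin{lemma}\label{places}
Let $K$ be a number field, or a finitely generated extension of transcendence degree $1$ of a field $k$. Let $K'/K$ be finite and separable. Then there are infinitely many discrete places $v$ of $K$, trivial on $k$ in the second case, such that $K'$ embeds in $K_v$ over $K$.
\end{lemma}

\begin{proof}
Let $f$ be the minimal polynomial of a nonzero primitive element of $K'$. Let $S$ be any finite set of places, containing the archimedean ones, outside which $f$ has integral coefficients and unit discriminant. Fix $w\notin S$. By weak approximation, choose $a\in K$ close to $0$ at the places of $S$ and so large at $w$ that the product of the normalized absolute values of $f(a)$ over $S\cup\{w\}$ exceeds $1$. By the product formula, $|f(a)|_v<1$ for some $v\notin S$. Then $a$ is integral at $v$ and reduces to a simple root of $f$. By Hensel's lemma, $f$ has a root in $K_v$.
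\end{proof}

\begin{lemma}\label{approx}
Let $v$ be a discrete valuation of a field $K$, and let $J$ be a torus or a semisimple group over $K$ which splits over $K_v$. Then $J(K)$ is dense in $J(K_v)$.
\end{lemma}

\begin{proof}
Suppose that $J$ is a torus, with minimal splitting field $K'$ of degree $n$. Then $v$ splits completely in $K'$, and $J(K')$ is dense in $J(K'\otimes_KK_v)=J(K_v)^n$. The norm maps the latter group onto $J(K_v)$ and the former into $J(K)$.

Suppose that $J$ is semisimple. The variety $V$ of maximal tori of $J$ is smooth and $K$-rational \cite[Theorem 7.9]{BS}, so $V(K)$ is dense in $V(K_v)$. Let $S$ be a split maximal torus over $K_v$. The map $g\mapsto gSg^{-1}$ is smooth, hence open on $K_v$-points. So there are $g\in J(K_v)$ arbitrarily close to $1$ for which $gSg^{-1}$ is defined over $K$. By the case of tori, the closure of $J(K)$ contains $gS(K_v)g^{-1}$ for these $g$, and therefore contains $S(K_v)$. Finally, the groups $S(K_v)$ generate $J(K_v)$, because every root element is a commutator of a root element with an element of a split maximal torus.
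\end{proof}

\section{Main Theorems}\label{sec:main}

We now return to groups over arbitrary fields. For a simply connected semisimple group $G$, let $G_0$ be the Chevalley group of the same type. The notation of Sections~\ref{sec:triples}--\ref{sec:ext} refers to $G_0$.

\begin{theorem}\label{tower}
Let $L_0\subset\cdots\subset L_h$ be a tower. Let $K$ be a finitely generated field of transcendence degree $h$ over a global field, and let $G$ be a simply connected semisimple group over $K$. Then there is an embedding $L_h\to G(K)$ whose image is admissible under some isomorphism $G\cong G_0$ defined over a finite separable extension of $K$.
\end{theorem}

\begin{proof}
We use induction on $h$. Once a place $v$ of $K$ is chosen, $\cO_v$ will denote the valuation ring of $K_v$, $\pi$ a uniformizer, and $E$ the completion of an algebraic closure of $K_v$.

\vskip 3pt
\noindent\textbf{Case $h=0$.} Let $L_0$ have rank $q$. The set $\cP(K)$ is Zariski-dense in $\cP$. By Lemma~\ref{open} and Proposition~\ref{generic}, there are $2q$ points $x_1,y_1,\ldots,x_q,y_q\in\cP(K)$, any three of which form a generating triple.

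This set is stable at all but finitely many $v$. Indeed, for each triple choose a multihomogeneous polynomial over $K$ which vanishes on $\cP^3\setminus\Omega$ but not at that triple. For almost all $v$, its coefficients are integral and its value at the triple is a unit, so it does not vanish at any congruent triple. Opposite points also have opposite reductions for almost all $v$.

Fix an isomorphism $G\cong G_0$ over a finite separable extension $K'$. By Lemma~\ref{places}, we can choose $v$ as above with $K'\subset K_v$. By Lemma~\ref{approx}, $G(K)$ contains elements
$$z_i=\lambda_{x_iy_i}(\pi^{-1})g_i,$$
where $g_i\in G_0(\cO_v)$ has trivial reduction. Lemma~\ref{product}, applied to $z_i$ and to $g_iz_i^{-1}g_i^{-1}$, shows that $z_i$ is loxodromic with $z_i^+\equiv x_i$ and $z_i^-\equiv y_i$. Now apply Theorem~\ref{combination} to the trivial group, with the stable boundary $\{z_1^\pm,\ldots,z_q^\pm\}$.

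\vskip 3pt
\noindent\textbf{Case $h\ge1$.} Choose a finitely generated subfield $k\subset K$ over which $K$ has transcendence degree $1$. By induction, there are a finite separable extension $k'/k$ and an embedding $\bar\rho\colon L_{h-1}\to G_0(k')$ with admissible image. Each of the finitely many centralizers $C$ used to build $L_h$ is the centralizer, at the appropriate level, of a nontrivial element $c\in L_{h-1}$. By Lemma~\ref{basic}, the centralizer of $\bar\rho(c)$ in $G_0$ is a maximal torus. Enlarge $k'$ so that all these tori split.

Let $K'/K$ be a finite separable extension which contains $k'$ and over which $G\cong G_0$. By Lemma~\ref{places}, choose $v$ trivial on $k$ with $K'\subset K_v$. We identify $G(K_v)$ with $G_0(K_v)$, and we regard $k'$ as a subfield of the residue field $k_v$.

We will use the following consequence of Hensel's lemma. The conjugation map $G_0\times T\to G_0$ is smooth at every point whose second coordinate is regular. So if the reduction $\bar g$ of $g\in G_0(\cO_v)$ is a regular element of a split maximal torus, then $g$ is $G_0(\cO_v)$-conjugate to a regular element of $T(\cO_v)$. As $G_0$ is simply connected, the centralizer $S$ of $g$ is then a split maximal torus. Moreover, $S(K_v)\cap G_0(\cO_v)$ maps onto the centralizer of $\bar g$ in $G_0(k_v)$. The same holds with the valuation ring $\cO$ of $E$ in place of $\cO_v$.

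We first lift $\bar\rho$, level by level, to a homomorphism
$$\rho\colon L_{h-1}\to G(K)\cap G_0(\cO_v).$$
The images of a basis of $L_0$ lift by Lemma~\ref{approx}. Suppose that $\rho$ is defined on $L_{j-1}$, where $j<h$. Let $t$ be a new generator of $L_j$, attached to the centralizer $C$ of $c$. The centralizer $S$ of $\rho(c)$ is a $K$-torus which splits over $K_v$ and contains $\rho(C)$. Since $\bar\rho(t)$ commutes with $\bar\rho(c)$, Lemma~\ref{approx} provides an element of $S(K)\cap G_0(\cO_v)$ which reduces to $\bar\rho(t)$. We take this element as $\rho(t)$. The relations \eqref{step} are then satisfied.

The lift $\rho$ is injective because $\bar\rho$ is. We claim that $\Gamma=\rho(L_{h-1})$ is admissible, with a stable boundary. Let $\bar X\subset\cP(\kappa)$ be a boundary of $\bar\rho(L_{h-1})$ in which all stabilizers are nontrivial. The stabilizer in $\Gamma$ of a point $\bar x\in\bar X$ is abelian. Its nontrivial elements therefore have a common centralizer, which is a $G_0(\cO)$-conjugate of $T$. This torus fixes exactly one point $x\in\cP(E)$ reducing to $\bar x$. Let $X$ be the set of these lifts. It is $\Gamma$-invariant, by uniqueness.

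The ring $\cO$ contains the prime field, so by Lemma~\ref{open} a triple whose reduction is generating is itself generating. Hence $X$ is stable and satisfies (A1). Let $1\ne\gamma\in\Gamma$, and let $\bar x,\bar y\in\bar X$ be the fixed points of its reduction $\bar\gamma$. Then $\gamma\in T_{xy}$. A character which is trivial on $\gamma$ is trivial on $\bar\gamma$, and is therefore orthogonal to $\lambda_{xy}$. This gives (A2) and proves the claim.

Finally, let $C_1,\ldots,C_q$ be the centralizers in the last step of the tower. Let $x_i,y_i\in X$ be the two fixed points of $\rho(C_i)$. The $C_i$ are pairwise nonconjugate, so by Lemma~\ref{basic} these points lie in $2q$ different orbits, and $x_i$ and $y_i$ have stabilizer $\rho(C_i)$. The torus $T_{x_iy_i}$ is defined over $K$ and splits over $K_v$. By Lemma~\ref{approx}, it has a $K$-point $z_i$ so close to $\lambda_{x_iy_i}(\pi^{-1})$ that $z_i$ is loxodromic with $z_i^+=x_i$ and $z_i^-=y_i$. Theorem~\ref{combination} completes the induction.
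\end{proof}

We next bound the height in terms of the number of generators. Compare Louder's bounds \cite{Louder} for the lengths of strict resolutions of limit groups.

\begin{proposition}\label{height}
A nonabelian limit group $L$ with $d$ generators has height at most $3d-3$.
\end{proposition}

\begin{proof}
Among the towers which contain $L$ and have exactly one new generator at each step, take one of least height $h$. Say that $L_j$ is obtained by adjoining $t_j$, commuting with the centralizer of $c_j\in L_{j-1}$. By Theorem~\ref{tower}, there is an embedding $\rho\colon L_h\to\SL_2(\C)$ under which all nontrivial elements are regular semisimple.

Let $R$ be the variety of homomorphisms $\sigma\colon L_h\to\SL_2(\C)$ which agree with $\rho$ on $L_0$ and make every $\sigma(c_j)$ regular semisimple. Once $\sigma$ is given on $L_{j-1}$, the relations of $L_j$ say only that $\sigma(t_j)$ lies in the one-dimensional torus centralizing $\sigma(c_j)$. So $R$ has pure dimension $h$.

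Suppose that $h+3>3d$, and consider the morphism
$$R\times\SL_2\to\Hom(L,\SL_2)\subset\SL_2^d,\qquad(\sigma,g)\mapsto g\,\sigma|_L\,g^{-1}.$$
Its fiber through $(\rho,1)$ contains an irreducible curve $Y$ through that point. Every $\sigma$ occurring in $Y$ is injective on $L$. Since $\rho(L)$ has finite centralizer, $\sigma$ is not constant on $Y$. Let $j$ be least such that $\sigma(t_j)$ is not constant. Then $\sigma=\rho$ on $L_{j-1}$ throughout $Y$, and $\sigma(t_j)$ takes all but finitely many values in the centralizer of $\rho(c_j)$. As $\rho(c_j)$ has infinite order, some $\sigma$ occurring in $Y$ satisfies $\sigma(t_j)=\sigma(c_j)^n$ for an integer $n$. Fix this $\sigma$.

Put $L'_j=L_{j-1}$, and let $\phi\colon L_j\to L'_j$ be the retraction sending $t_j$ to $c_j^n$. On $L_j$ we have $\sigma=\sigma'\circ\phi$, where $\sigma'=\sigma|_{L_{j-1}}$. We extend $\phi$ and $\sigma'$ inductively for $i>j$. We have $\phi(c_i)\ne1$ because $\sigma(c_i)\ne1$. Let $L'_i$ be obtained from $L'_{i-1}$ by adjoining $t_i$, commuting with the centralizer of $\phi(c_i)$. Put $\phi(t_i)=t_i$ and $\sigma'(t_i)=\sigma(t_i)$. The latter respects the relations, because the centralizer of $\sigma(c_i)$ in $\SL_2(\C)$ is abelian.

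In the end $\sigma$ factors through $\phi\colon L_h\to L'_h$. So $\phi$ embeds $L$ in a tower with $h-1$ steps, each with one new generator. This contradicts the choice of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $G$ is defined over a finitely generated subfield $K_0\subset K$. We may assume that $K_0$ has transcendence degree $h'\ge h$ over a global field. By adding steps with $q=0$, we embed $L$ in a tower of height $h'$. By Theorem~\ref{tower} and Proposition~\ref{dense}, $L$ embeds strongly densely in $\tilde G(K_0)$, where $\tilde G$ is the simply connected cover of $G$. The isogeny $\tilde G\to G$ preserves Zariski-density, and it is injective on the torsion-free group $L$. The last assertion of the theorem is Proposition~\ref{height}.
\end{proof}

\section{Surface Groups over Number Fields}

In this section we prove Theorem~\ref{number}. As in \cite[\S8]{BGL}, we play off against each other several representations which factor through $\SL_2$. There they are specializations of one representation over a function field. Here they are approximated by the conjugates of one representation over a number field.

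It is enough to treat $\Sigma=\Sigma_2=\langle a,b,a',b'\mid[a,b]=[a',b']\rangle$. Choose $A_0,B_0\in\SL_2(\R)$ uniformizing a one-holed torus with geodesic boundary, so that $[A_0,B_0]=\diag(s_0,s_0^{-1})$ with $|s_0|\ne1$. Let $\theta_0=\diag(1,-1)$. Doubling along the boundary gives a cocompact Fuchsian representation $j\colon\Sigma\to\SL_2(\R)$, which sends $a,b,a',b'$ to $A_0$, $B_0$, $\theta_0A_0\theta_0^{-1}$, $\theta_0B_0\theta_0^{-1}$.

Let $G$ be a simply connected complex semisimple group and $\iota\colon\SL_2\to G$ a nontrivial homomorphism. We now use the notation preceding Lemma~\ref{three} for the cocharacter $\lambda(s)=\iota(\diag(s,s^{-1}))$. Let $\g=\bigoplus\g_n$ be the corresponding grading of $\Lie G$. Let $e_0\in\g_2$ and $f_0\in\g_{-2}$ be the images of the standard nilpotent elements of $\Lie\SL_2$. Since $[\g_0,e_0]=\g_2$, the orbit $O^+$ of $e_0$ under the centralizer of $\lambda$ is open in $\g_2$. Likewise the orbit $O^-$ of $f_0$ is open in $\g_{-2}$.

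\begin{proposition}\label{anosov}
There is a neighborhood $\cU$ of $\iota\circ j$ in $\Hom(\Sigma,G(\C))$ consisting of injective homomorphisms $\rho$ with the following property. Let $\Delta\subset\Sigma$ be nonabelian, let $H$ be the identity component of the Zariski closure of $\rho(\Delta)$, and let $N=N_G(H)^\circ$. Then, after replacing $H$ by a conjugate, $N$ contains $\lambda$, the image of $\lambda$ does not centralize $H$, and $\Lie N$ meets $O^+$ and $O^-$.
\end{proposition}

\begin{proof}
The flag $(\bigoplus_{i\ge n}\g_i)_n$ has stabilizer $P(\lambda)$ in $G$. This embeds $\cP$ as a closed subvariety of a variety $\cF$ of partial flags in the vector space $\g$. The representation $\Ad\circ\iota\circ j$ into $\SL(\g)$ is Anosov with respect to $\cF$, and its limit map is the orbit map $\xi_0\colon\PP^1(\R)\to\cP$ sending $\infty$ to $x_0$ \cite[Proposition 4.7]{GW}.

We use the stability of Anosov representations, due to Labourie \cite{Labourie}, in the following form \cite[Lemma 3.1, Theorems 5.3 and 5.13]{GW}. Every $\rho$ near $\iota\circ j$ has finite kernel, hence is injective. It has a continuous equivariant map $\xi\colon\PP^1(\R)\to\cF$, which tends uniformly to $\xi_0$ as $\rho\to\iota\circ j$. If $\delta\ne1$ has attracting and repelling points $\delta^\pm\in\PP^1(\R)$, then $\rho(\delta)^nf\to\xi(\delta^+)$ for every flag $f$ transverse to $\xi(\delta^-)$. In particular, each member of the flags $\xi(\delta^\pm)$ is a sum of generalized eigenspaces of $\Ad\rho(\delta)$.

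The flags transverse to some point of $\cP$ form an open set containing the image of $\xi_0$. For $\rho$ near $\iota\circ j$, it contains the image of $\xi$. So $\xi(\delta^+)\in\cP$ for all $\delta\ne1$. The points $\delta^+$ are dense, so $\xi$ takes values in $\cP$.

Let $\Omega'$ be the set of $G$-conjugates of the triples $(x_0,y_0,z)$ with
$$z=\exp(e)y_0=\exp(f)x_0,\qquad e\in O^++\bigoplus_{n>0,\,n\ne2}\g_n,\quad f\in O^-+\bigoplus_{n<0,\,n\ne-2}\g_n.$$
It is open in $\cP^3$, and it contains the images under $\xi_0$ of all triples of distinct points. The group $\Sigma$ acts cocompactly on these triples. So we can choose $\cU$ such that, for $\rho\in\cU$, the map $\xi$ also sends all triples of distinct points into $\Omega'$.

Take $1\ne\delta\in\Delta$, and put $x=\xi(\delta^+)$ and $y=\xi(\delta^-)$. Each weight space of $\lambda_{xy}$ is the intersection of a member of the flag $x$ with a member of the flag $y$. It is therefore a sum of generalized eigenspaces of $\Ad\rho(\delta)$. Since $\Ad\rho(\delta)$ preserves $\Lie H$, so does $\lambda_{xy}$. Thus $N$ contains $\lambda_{xy}$.

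Noncommuting elements of $\Sigma$ have disjoint fixed sets in $\PP^1(\R)$. As in the proof of Proposition~\ref{dense}, we find $\eta\in\Delta$ with $\rho(\eta)\in H$, $\eta\delta^+\notin\{\delta^+,\delta^-\}$ and $\eta\delta^-\ne\delta^-$. Since $\rho(\eta)$ moves $x$, it does not centralize $\lambda_{xy}$. Conjugate so that $(x,y)=(x_0,y_0)$, and let $e,f$ correspond to $z=\rho(\eta)x$. By Lemma~\ref{three}, $N$ contains $\exp(e)$ and $\exp(f)$. So $\Lie N$ contains $e$ and $f$. Being $\lambda$-stable, it contains their components of degree $\pm2$.
\end{proof}

Recall that a nilpotent element of a simple Lie algebra of rank $r\ge2$ is \emph{subregular} if its centralizer has dimension $r+2$. These elements form a single orbit. We refer to \cite{CM} for nilpotent orbits, and to \cite{Lawther} for Jordan blocks in the exceptional types.

\begin{lemma}\label{principal}
Let $G$ be simple and $\iota$ principal. Let $N$ be a closed connected subgroup containing $\lambda$ whose Lie algebra meets $O^+$ and $O^-$. If $G$ has rank at least $2$, assume also that $\Lie N$ contains a subregular nilpotent element. Then $N=G$.
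\end{lemma}

\begin{proof}
A parabolic subgroup containing $N$ contains $T$. Elements of $O^\pm$ have nonzero components in all the root spaces making up $\g_{\pm2}$, so this parabolic subgroup is $G$. Hence $N$ is reductive. By the Jacobson--Morozov theorem, it contains a principal $A_1$. This settles the case of rank $1$.

Let the rank be at least $2$. Then $N$ is not the principal $A_1$, whose nonzero nilpotent elements are all regular. By Dynkin's classification \cite{Dynkin} (see also \cite{SS}), every other proper connected reductive overgroup of a principal $A_1$ lies, up to an automorphism of $G$, in one of
$$C_n\subset A_{2n-1},\quad B_n\subset A_{2n},\quad B_{n-1}\subset D_n,\quad F_4\subset E_6,\quad G_2\subset B_3.$$
On the natural module of $G$ (of dimension $27$ for $E_6$), a subregular element has Jordan type, respectively,
$$(2n-1,1),\quad(2n,1),\quad(2n-3,3),\quad(13,9,5),\quad(5,1,1).$$
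The first is not symplectic and the second is not orthogonal. In the next two cases the subgroup has a trivial direct summand, so its nilpotent elements have a block of size $1$. The nonzero nilpotent elements of $G_2$ have types $(7)$, $(3,3,1)$, $(3,2,2)$ and $(2,2,1,1,1)$. So $N$ lies in none of these subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{number}]
We may assume that $G$ is simply connected, with simple factors $G_1,\ldots,G_m$ over $\bar K$. Let $v_0,\ldots,v_m$ be the given places, and extend each to an embedding $\bar K\to\C$. Each factor is then defined and split over each $K_{v_i}$. Every nilpotent orbit meets the split real form, so we can choose homomorphisms $\iota_i\colon\SL_2\to G$ over $K_{v_i}$ as follows. For $i\ge1$, let $\iota_i$ be principal in $G_i$ and trivial in the other factors. Let $\iota_0$ be subregular in each factor of rank at least $2$, and principal in the others. Let $\mu_i$ be the cocharacter of $\iota_i$, let $M_i$ be its centralizer, and let $\cU_i$ be given by Proposition~\ref{anosov}.

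We claim that there is $\vartheta_i\in G^{\mathrm{ad}}(K_{v_i})$, central in the image of $M_i$, such that $\vartheta_i(\iota_i(g))=\iota_i(\theta_0g\theta_0^{-1})$ for all $g\in\SL_2$. This can be checked in each factor. If all weights of $\mu_i$ on its Lie algebra are even, take $\Ad\mu_i(\sqrt{-1})$, which acts by signs on the weight spaces. Principal orbits are even, and so are subregular orbits outside type $A_{2n}$. In the remaining case $\mu_i$ is regular, and $\iota_i$ extends to $\operatorname{Sym}^{2n-1}\oplus1\colon\GL_2\to\GL_{2n+1}$. There we take the image of $\theta_0$.

Recall that for a connected linear algebraic group $J$ over $K$, the group $J(K)$ is dense in $\prod_{v\mid\infty}J(K_v)$ \cite[Theorem 7.7]{PR}. Choose $A,B\in G(K)$ close to $\iota_i(A_0),\iota_i(B_0)$ at each $v_i$, and such that $C=[A,B]$ is regular semisimple. This is possible because the last condition is Zariski-open and nonempty. Let $S$ be the maximal $K$-torus containing $C$, and $S^{\mathrm{ad}}$ its image in $G^{\mathrm{ad}}$.

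The map $G\times M_i\to G$, $(g,l)\mapsto glg^{-1}$, is a submersion at $(1,\mu_i(s_0))$, because $|s_0|\ne1$. So $C\in g_iM_ig_i^{-1}$ for some $g_i\in G(K_{v_i})$ close to $1$. Since $C$ lies in only one maximal torus, $S$ is a maximal torus of $g_iM_ig_i^{-1}$. Hence $g_i\vartheta_ig_i^{-1}\in S^{\mathrm{ad}}(K_{v_i})$. Choose $\theta\in S^{\mathrm{ad}}(K)$ close to $g_i\vartheta_ig_i^{-1}$ at each $v_i$. As $\theta$ fixes $C$, the assignment
$$(a,b,a',b')\mapsto(A,B,\theta(A),\theta(B))$$
defines a homomorphism $\rho\colon\Sigma\to G(K)$. If the approximations are close enough, then $\rho$ lies in $\cU_i$ at $v_i$ for every $i$. In particular, $\rho$ is injective.

Let $\Delta\subset\Sigma$ be nonabelian, and define $H$ and $N$ as in Proposition~\ref{anosov}. These groups are defined over $K$. Fix $i\ge1$, and let $N_i$ be the projection of $N$ to $G_i$. If $G_i$ has rank at least $2$, the place $v_0$ shows that $\Lie N_i$ contains a subregular nilpotent element. This property does not depend on the embedding of $\bar K$ in $\C$. The place $v_i$ and Lemma~\ref{principal} now give $N_i=G_i$.

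It follows that $\Lie H\cap\Lie G_i$ is an ideal of $\Lie G_i$. At $v_i$, a cocharacter of $G_i$ normalizes $H$ without centralizing it. So $\Lie H$ contains a nonzero vector of nonzero weight, and such a vector lies in $\Lie G_i$. Therefore $G_i\subset H$. As this holds for every $i$, we have $H=G$.
\end{proof}

\end{document}
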